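\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ack}{Ack}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{ThmMain}{Theorem~\ref{t:main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algorithm}[lemma]{Algorithm}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A bound for Buchberger's algorithm]{A primitive recursive bound
for Buchberger's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Buchberger's algorithm, with the normal selection
strategy and the lexicographic order, has primitive recursive
complexity on arbitrary input. For polynomials of degree at most $d$
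in $n$ variables, the number of new basis elements and all
intermediate degrees are bounded by a tower of exponentials in $d+n$
whose height depends only on $n$. The earlier general bounds come
from Dickson's lemma and are Ackermannian in $n$. Our proof replaces
a run of the algorithm with a more flexible object, called a trace,
which survives both localization and the absorption of a variable into
the coefficient ring.
\end{abstract}

\maketitle

%%---------------------------------------------------------------
\section{Introduction}

Estimating the cost of a Gr\"obner basis computation is one of the
oldest problems in computer algebra. The size of the answer is well
understood. An ideal generated in degree at most $d$ in $n$ variables
has a Gr\"obner basis of degree at most $2(d^2/2+d)^{2^{n-1}}$
\cite{Dube}, doubly exponential growth is unavoidable \cite{MM}, and a
specially designed procedure finds the basis in exponential space
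\cite{KM}. Much less is known about Buchberger's algorithm \cite{Bu1}
itself. For inhomogeneous input and the lexicographic order, the
polynomials produced along the way may be far larger than the answer,
and the bounds above do not apply to them.

This paper gives a primitive recursive bound for the algorithm in this
setting. We use the \emph{normal strategy} of \cite{Bu2}, which always
treats a critical pair whose least common multiple is smallest in the
monomial order. Its poor practical behavior for the lexicographic
order is well known and led to the sugar strategy of \cite{GMNRT}.

Apart from results in very few variables, such as \cite{Bu3}, the
known estimates for a run rest on its termination proof. The leading
monomials generate an ascending chain of ideals whose degrees grow at
a controlled rate, and one bounds the length of all such chains; see
\cite{DMY}, \cite{AP} and \cite{Pas}. These chains can have
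Ackermannian length \cite{Mor}, and their length is not elementary in
$d$ once $n$ is large enough \cite{FFSS}. Hence this method cannot
give a primitive recursive bound, and to our knowledge none was known.
The difficulty is that the algorithm can trade the exponent of a small
variable for the exponent of a larger one.

\begin{example} \label{e:intro}
Let $x_1 > x_2 > x_3 > x_4$ and $d \geq 3$. On the input
$\{x_1x_3x_4 - x_1,\ x_1x_4^d - x_2\}$, the normal strategy adds, up to
sign,
\[
x_1x_4^{d-1} - x_2x_3, \quad x_2x_3x_4 - x_2, \quad
x_1x_4^{d-2} - x_2x_3^2, \quad \dotsc, \quad x_1 - x_2x_3^d \, .
\]
The exponent $d$ has moved from $x_4$ to $x_3$. However, every
polynomial after the second is redundant once $x_4$ is inverted.
\end{example}

Repeating such trades is how one computes the Ackermann function. Our
main result shows that the normal strategy does not allow this. Write
$\exp_0(a) = a$ and $\exp_{k+1}(a) = 2^{\exp_k(a)}$.

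\begin{ThmMain}
There is an absolute constant $C_0$ with the following property. Run
Buchberger's algorithm, with the lexicographic order and the normal
strategy, on $q$ polynomials of degree at most $d$ in $n$ variables
over any field, and set $B = \exp_{C_0 2^n}(d+n)$. Then at most $B$
polynomials are added, every intermediate polynomial has degree at
most $B$, and at most $q^2B$ field operations are used.
\end{ThmMain}

In particular, the complexity is primitive recursive in all parameters
together, and it is elementary for each fixed $n$. The bound holds
however ties are broken and however reducers are chosen. Some
hypothesis on the strategy is necessary; see Example~\ref{e:ackermann}.

The proof is an induction on $n$ for \emph{traces}, which generalize
runs to arbitrary coefficient domains $R$. Put $y = x_n$. A trace
over $R$ gives two traces in $n-1$ variables, one over $R[y]$ and one
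over the ring $R\langle y \rangle$ obtained by inverting the monic
polynomials. Induction applies directly to the second. The heart of
the paper deduces from this a bound on the exponents of $y$, without
knowing the length of the trace. That bound makes the induction
applicable to the first. Absorbing variables into the coefficients and
localizing are familiar from \cite{GTZ}, and $R\langle y \rangle$ is a
standard tool in work on Serre's problem \cite{Lam}.

Section~\ref{s:traces} defines traces, and Section~\ref{s:change}
describes their behavior under change of coefficients. In
Section~\ref{s:models}, we replace the polynomials in a trace with
polynomials of small degree. The main theorems are proved in
Section~\ref{s:bounds}. Section~\ref{s:other} discusses other
strategies.

%%---------------------------------------------------------------
\section{Runs and Traces} \label{s:traces}

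In this section we isolate the property of the normal strategy that we
need. Let $R$ be a noetherian domain and give $S = R[x_1, \dotsc,
x_n]$ the lexicographic order with $x_1 > \dotsb > x_n$. We write
$\lm f$ and $\lc f$ for the leading monomial and coefficient of $f$.
The symbol $\infty$ is larger than every monomial.

For a finite set $G \subset S \setminus \{0\}$ and a monomial $m$, let
$N_m(G)$ be the $R$-span of the products $vg$, where $g \in G$, $v$ is
a monomial and $v \lm g \leq m$. Define $N_{<m}(G)$ using strict
inequality. The coefficients of $m$ in the elements of $N_m(G)$ form
the ideal
\[
L_m(G) = \langle \lc g : g \in G \text{ and } \lm g \text{ divides } m
\rangle \subseteq R \, .
\]
We say $G$ is \emph{closed at} $m$ if every element of $N_m(G)$ in
which $m$ does not occur lies in $N_{<m}(G)$. It is \emph{closed
below} $m$ if it is closed at every $m' < m$.

\begin{lemma} \label{l:closed}
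Suppose that $G$ is closed below $m$.
\begin{enumerate}
\item If $0 \neq f \in N_{<m}(G)$, then $f \in N_{\lm f}(G)$, so $\lc f
\in L_{\lm f}(G)$.
\item Let $E \subseteq G$ satisfy $L_{m'}(E) = L_{m'}(G)$ for all $m'$.
Then $N_{m'}(E) = N_{m'}(G)$ for $m' < m$. If $m \neq \infty$, then
$N_m(G)$ is spanned over $R$ by $N_m(E)$ and the $g \in G \setminus E$
with $\lm g = m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the least $m'$ with $f \in N_{m'}(G)$ must equal $\lm f$. For
(2), given $f \in N_{m'}(G)$, subtract an element of $N_{m'}(E)$ with
the same coefficient of $m'$. The difference lies in $N_{<m'}(G)$, so
the first claim follows by induction on $m'$. Consequently $g \in
N_{\lm g}(E)$ for each $g \in G$ with $\lm g < m$, which gives the
second.
\end{proof}

\begin{definition}
A \emph{trace} over $R$ consists of a finite set $G_1$ of nonzero
\emph{inputs}, nonzero polynomials $g_1, \dotsc, g_T$ called
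\emph{steps}, and monomials $m_1, \dotsc, m_T$ called \emph{levels}.
Setting $G_{t+1} = G_t \cup \{g_t\}$ and $m_{T+1} = \infty$, we require
that $G_t$ is closed below $m_t$ for $t \leq T+1$, and that $g_t \in
N_{m_t}(G_t)$ for $t \leq T$. The step $g_t$ is \emph{essential} if
$\lc g_t \notin L_{\lm g_t}(G_t)$, and \emph{void} if $g_t \in N_{\lm
g_t}(G_t)$.
\end{definition}

A void step changes none of the modules $N_m$, so it may be deleted. A
step is not void exactly when $\lm g_t < m_t$ and $g_t \notin
N_{<m_t}(G_t)$. A step can be neither void nor essential. By
flatness, a trace remains a trace over any localization of $R$. An
essential step remains essential over $R_{\mathfrak q}$ for some prime
$\mathfrak q$.

\begin{definition}
A trace is \emph{$\mu$-bounded} if the following hold.
\begin{enumerate}
\item[(B1)] The inputs have total degree at most $\mu$.
\item[(B2)] For each $m$, the ideals $L_m(G_t)$ with $m_t > m$ take at
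most $\mu$ values, and each is generated by $\mu$ elements.
\item[(B3)] All but at most $\mu$ of the nonvoid steps are
\emph{short}, meaning that the image of $Rg_t$ in $S/N_{<m_t}(G_t)$ has
length at most $\mu$.
\end{enumerate}
\end{definition}

By (B2), at most $\mu$ essential steps have any given leading monomial.
We now state the algorithm, writing $\lcm(f,g)$ for $\lcm(\lm f, \lm
g)$.

\begin{algorithm} \label{a:buchberger}
Given a finite set $G$ of nonzero polynomials over a field, this
algorithm enlarges $G$ to a Gr\"obner basis.
\begin{enumerate}
\item (Select) If every pair in $G$ has been treated, stop. Otherwise
choose an untreated pair $f,g$ with $\lcm(f,g)$ minimal.
\item (Reduce) Reduce the S-polynomial of $f$ and $g$ by $G$, in any
manner, until it is zero or at least its leading monomial is
irreducible.
\item (Update) Add the result to $G$ if it is nonzero, and go to
Step~1.
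\end{enumerate}
\end{algorithm}

\begin{lemma} \label{l:run}
The polynomials added by Algorithm~\ref{a:buchberger} to inputs of
degree at most $d$ are the steps of a $\mu$-bounded trace, where $\mu =
\max\{d,n,2\}$. Every step is essential.
\end{lemma}

\begin{proof}
Let $m_t$ be the least common multiple of the pair producing $g_t$.
Then $g_t \in N_{m_t}(G_t)$. Every pair in $G_t$ with least common
multiple $l < m_t$ has been treated, so its S-polynomial lies in
$N_{<l}(G_t)$. Hence $N_m(G_t)/N_{<m}(G_t)$ has dimension at most one
for $m < m_t$, and $G_t$ is closed at $m$. The same applies to
$G_{T+1}$. Conditions (B2) and (B3) are automatic over a field.
\end{proof}

The lemma, and hence Theorem~\ref{t:main}, remains true if a pair is
skipped when its S-polynomial is known to lie in $N_{<l}(G)$. This
covers the two criteria of \cite{Bu2}.

%%---------------------------------------------------------------
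\section{Changing the Coefficient Ring} \label{s:change}

From here through Proposition~\ref{p:key}, $R$ is local with maximal
ideal $\mathfrak p$. We fix a $\mu$-bounded trace without void steps,
where $n \geq 1$ and $\mu \geq \max\{n,2\}$. Put $y = x_n$ and $A =
R[y]$, and let $A' = R\langle y \rangle$ be the localization of $A$ at
the monic polynomials. An element of an $A$-module is \emph{torsion}
if a monic polynomial kills it. The ring $A'/\mathfrak pA'$ is a
field. Therefore, if $\mathfrak a \subset R$ is a proper ideal of
colength at most $\mu$, then $A'/\mathfrak aA'$ is local of length at
most $\mu$.

\begin{lemma} \label{l:monic}
Ideals $J \subseteq \widetilde J$ of $A$ satisfy $JA' = \widetilde JA'$
if and only if they have the same ideal of leading coefficients.
\end{lemma}

\begin{proof}
Multiplication by a monic polynomial preserves leading coefficients,
which gives one implication. Conversely, if the ideals of leading
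coefficients agree, then division shows that $\widetilde J/J$ is a
finite $R$-module. It is torsion by the Cayley--Hamilton theorem.
\end{proof}

A \emph{column} is a monomial in $x_1, \dotsc, x_{n-1}$. For $f \in S$,
let $[f]_u \in A$ be the coefficient of the column $u$, and let $\col f$
be the largest column occurring in $f$. Let $S_{\leq v}$ be the
$A$-span of the columns $u \leq v$. We abbreviate
\begin{align*}
\bar m_t &= \col m_t \, , & M_u^t &= \textstyle\bigcup_b N_{uy^b}(G_t)
\, , & J_u^t &= \{ [f]_u : f \in M_u^t \} \, , \\
M_{<u}^t &= N_{<u}(G_t) \, , & M^t &= M^t_{<\bar m_t} \, , &
\Lambda_u^t &= \textstyle\bigcup_b L_{uy^b}(G_t) \, ,
\end{align*}
with $\bar m_{T+1} = \infty$ and $G_0 = \emptyset$. The column $u$ is
\emph{settled at time} $t$ if $u < \bar m_t$. Lemma~\ref{l:closed}
gives the following fact, which we use constantly:
\begin{equation} \label{standard}
\text{if $0 \neq f \in M^t$, then $f \in M^t_{\col f}$ and $\lc f \in
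L_{\lm f}(G_t)$.}
\end{equation}
In particular, if $u$ is settled at time $t$, then $L_{uy^b}(G_t)$ is
the ideal of coefficients of $y^b$ in the elements of $J_u^t$ of degree
at most $b$. Thus $\Lambda_u^t$ is the ideal of leading coefficients
of $J_u^t$.

By \eqref{standard}, our inputs and steps, with the levels $\bar m_t$,
form a trace in $n-1$ variables over $A$, and hence over $A'$. The
step $g_t$ is nonvoid over $A$ exactly when $\col g_t < \bar m_t$. We
then call it a \emph{drop}. A drop is \emph{torsion} if it is torsion
modulo $M^t$, and \emph{live} otherwise. The live drops are the steps
that are nonvoid over $A'$. A step is \emph{major} if it is essential
over $A'$. For a short drop $g_t$, \eqref{standard} provides an ideal
$\mathfrak a \subset R$ of colength at most $\mu$ with $\mathfrak a g_t
\subseteq M^t$.

\begin{example}
In Example~\ref{e:intro}, every step is a drop. The first is live but
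not major, the second is major, and the others are torsion.
\end{example}

\begin{lemma} \label{l:generic}
For every prime $\mathfrak q$ of $A'$, the trace over $A'_{\mathfrak
q}$ is $\mu$-bounded. At most $\mu$ major steps have any given column.
\end{lemma}

\begin{proof}
For $b$ large, $\Lambda_u^t = L_{uy^b}(G_t)$ for all $t$. By (B2) and
Lemma~\ref{l:monic}, the ideals $J_u^tA'$ with $u$ settled take at most
$\mu$ values. Each is generated by lifts of $\mu$ generators of
$\Lambda_u^t$. This proves (B2) and the last assertion. A short drop
generates a quotient of $A'/\mathfrak aA'$, which proves (B3).
\end{proof}

Let $g_t$ be a drop and let $t^+$ be the first time after $t$ with $\bar
m_{t^+} \geq \bar m_t$. The steps $g_\tau$ with $t \leq \tau < t^+$ are
the \emph{descendants} of $g_t$. They inherit its annihilator. To
make this precise, for an ideal $\mathfrak c \subseteq A$ set
\[
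\Theta_t(\mathfrak c) = \{0\} \cup \{ e \in S : \col e < \bar m_t
\text{ and } \mathfrak c e \subseteq M^t \} \, .
\]

\begin{lemma} \label{l:inherit}
The set $\Theta = \Theta_t(\mathfrak c)$ is an $A$-module containing
$M^t$. If $e \in \Theta$ and $v \col e < \bar m_t$ for a column $v$,
then $ve \in \Theta$. If $g_t \in \Theta$, then $M^{t^+}_{<\bar m_t}
\subseteq \Theta$, and $\mathfrak c g_\tau \subseteq M^\tau$ for every
drop $g_\tau$ descending from $g_t$.
\end{lemma}

\begin{proof}
By \eqref{standard}, $e \in \Theta$ implies $\mathfrak c e \subseteq
M^t_{\col e}$, so $\mathfrak c ve \subseteq M^t_{v \col e}$. Since
$g_\tau \in M^\tau_{<\bar m_t}$ for $t < \tau < t^+$, induction on
$\tau$ gives $M^\tau_{<\bar m_t} \subseteq \Theta$ for $t \leq \tau
\leq t^+$. Finally, $\mathfrak c g_\tau \subseteq M^t_{\col g_\tau}
\subseteq M^\tau$ when $g_\tau$ is a drop.
\end{proof}

%%---------------------------------------------------------------
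\section{Models and Frames} \label{s:models}

Torsion drops may be very numerous, so we have no direct control over
the degrees of the steps. This section constructs substitutes of small
degree.

Fix $D \geq \mu$ bounding every exponent in the column of a major step.
For a column $u$, put $u^\circ = \gcd(u, (x_1 \dotsb x_{n-1})^D)$. The
ideal $J_u^tA'$ is generated by coefficients of inputs and major steps
whose columns divide $u$, so it equals $J_{u^\circ}^tA'$. Hence
$\Lambda_u^t = \Lambda_{u^\circ}^t$ whenever $u$ is settled.

Let $h \geq D$. A number is \emph{moderate} if it is at most
$h^{(2n)^C}$, and a polynomial is moderate if its total degree is.
Here $C$ is an absolute constant, which we enlarge finitely many times.

\begin{definition}
A \emph{model of size} $h$ for a drop $g_t$ is a pair $(\varphi,f)$ of
polynomials of total degree at most $h$, with $\varphi \in A$ monic and
$\varphi g_t - f \in M^t_{\col g_t}$.

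Suppose $u$ is settled at time $t$. A \emph{frame of size} $h$ for
$(t,u)$ is a finite set $F$ of polynomials of total degree at most $h$
whose leading coefficients generate $\Lambda_u^t$, such that $f \in
M^t_{\col f}$ and $\col f$ divides $u^\circ$ for all $f \in F$.
\end{definition}

A frame for $(t,u^\circ)$ is also one for $(t,u)$. Its existence
implies that $L_{uy^b}(G_t) = \Lambda_u^t$ for $b \geq h$.

\begin{lemma} \label{l:clear}
Let $F$ be a frame of size $h$ for $(t,u)$.
\begin{enumerate}
\item There is a monic $\psi_u$ of degree at most $h^2$ such that every
$a \in J_u^t$ satisfies $\psi_u a = \sum_{f \in F} p_f [f]_{\col f}$,
with $p_f \in A$ of degree at most $\deg a + 2h^2$.
\item Suppose $u$ is settled at a time $t' \geq t$ and $\mathfrak a
J_u^{t'} \subseteq J_u^t$, where $\mathfrak a$ has colength at most
$\mu$. Then a monic $\psi'_u$ of degree at most $h^3$ multiplies
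$J_u^{t'} \cap J_u^tA'$ into $J_u^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B2), the elements of $J_u^t$ of degree less than $h$ form an
$R$-module with generators $e_1, \dotsc, e_k$, where $k \leq \mu h \leq
h^2$. Division writes any $a \in J_u^t$ as an $R$-combination of the
$e_i$ plus $\sum p_f[f]_{\col f}$, with $\deg p_f \leq \deg a$. Apply
this to each $ye_i$, and let $\psi_u$ be the characteristic polynomial
of the resulting $k \times k$ matrix over $R$. Multiplying by the
adjugate expresses $\psi_u e_i$ in terms of the $[f]_{\col f}$ with
coefficients of degree at most $h+k$. This proves (1).

The leading coefficients of $J_u^{t'} \cap J_u^tA'$ lie in
$\Lambda_u^t$. Filtering by degree, its quotient by $J_u^t$ therefore
has length at most the sum of the lengths of
$L_{uy^b}(G_{t'})/L_{uy^b}(G_t)$ for $b < h$. Each of these modules has
$\mu$ generators and is killed by $\mathfrak a$. The total length is at
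most $\mu^2h$, and (2) follows from the Cayley--Hamilton theorem.
\end{proof}

If $e \in S_{\leq u}$ and $[e]_u \in J_u^t$, we \emph{clear} $e$ at $u$
by passing to $\psi_u e - \sum p_f (u/\col f) f$, with the $p_f$ given
by part (1) for $a = [e]_u$. The column $u$ does not occur in the
result, and the degree in $y$ grows by at most $3h^2$. If $e \in
M_u^t$, the result lies in $M^t_{<u}$.

Give $x_l$ the weight $(h+1)^{n-1-l}$ for $l < n$, and give $y$ weight
zero. In a polynomial of degree at most $h$, the largest column has
the largest weight. Hence clearing does not increase the maximal
weight of a term. Starting from a polynomial of degree at most $k$,
repeated clearing only involves columns of weight at most $k(h+1)^n$.

\begin{lemma} \label{l:divide}
Assume that every column settled at time $t$ has a frame of size $h$.
Let $e \in M^t + S_{\leq v}$ have degree at most $k$, where $k \geq h$
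and $v < \bar m_t$. Then there are a monic $\varphi$ and $f \in S_{\leq
v}$, of degree at most $k^{(2n)^C}$, with $\varphi e - f \in M^t$.
\end{lemma}

\begin{proof}
If $u = \col e > v$, then $[e]_u \in J_u^t$ by \eqref{standard}. Clear
$e$ at $u$ and repeat. This happens at most $(k(h+1)^n+1)^n$ times.
\end{proof}

We next follow the trace within one column. For $u \leq \bar m_t$, let
$s = s(t,u)$ be the last time before $t$ at which $u$ was settled, with
$s = 0$ if there is none. The \emph{seeds} of $(t,u)$ are the inputs
with column $u$ if $s = 0$. If $s \geq 1$ and $\col g_s = u$, the only
seed is the polynomial $z_s$ given by the next lemma. Otherwise there
are no seeds. Let $V_k(t,u)$ be the $R$-module of all polynomials
\begin{equation} \label{shape}
g = \sum_{z \text{ a seed}} p_z z + e_0 + \sum_{x_l \mid u} x_l e_l +
e'
\end{equation}
with $\deg [g]_u \leq h$, where $p_z \in A$, $e_0 \in M_u^s$, $e_l \in
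M^t_{u/x_l}$, $e' \in M^t_{<u}$, and all of $p_z$, $[e_0]_u$ and
$[e_l]_{u/x_l}$ have degree at most $k$.

\begin{lemma} \label{l:column}
Assume that every major step before time $t$ has a model of size $h$.
\begin{enumerate}
\item For each drop $g_s$ with $s < t$, there is $z_s \in g_s + N_{\lm
g_s}(G_s)$ with $\deg [z_s]_{\col g_s} \leq h$. We take $z_s = g_s$
whenever possible.
\item The exponent of $y$ in the leading monomial of an essential step
before time $t$ is at most $h$.
\item For $u \leq \bar m_t$ and $s = s(t,u)$, every input or essential
step in $G_t \setminus G_s$ with column $u$ lies in $V_{2h^3}(t,u)$.
If $g_t$ is a drop, then $g_t \in V_{2h^3}(t,\bar m_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the steps $g_\tau$ with $\tau \leq t$ in order. Let $E_\tau$
consist of the inputs and the essential steps before time $\tau$. By
induction, their leading monomials have degree at most $h$ in $y$.

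Suppose $g_\tau$ is a drop with $\tau < t$, and put $u = \col g_\tau$.
Some monic multiple of $[g_\tau]_u$ is congruent modulo $J_u^\tau$ to a
polynomial of degree at most $h$. Indeed, we use the model if $g_\tau$
is major, and the zero polynomial otherwise. Hence, if $g \in g_\tau +
N_{\lm g_\tau}(G_\tau)$ and $\deg [g]_u > h$, then $\lc g \in
\Lambda_u^\tau = L_{uy^h}(G_\tau)$, so the leading term of $g$ can be
cancelled. This proves (1), and also (2) for drops.

Now let $g_\tau$ be any step. Put $u = \bar m_\tau$, $s = s(\tau,u)$ and
$V_k = V_k(\tau,u)$. Let $j$ count the essential steps with column $u$
strictly between $s$ and $\tau$. We claim that
\begin{equation} \label{claim}
g_\tau \in
\begin{cases}
V_{(j+1)h} & \text{if $\lm g_\tau \leq uy^h$,} \\
V_0 + N_{\lm g_\tau}(E_\tau) & \text{if $\lm g_\tau > uy^h$.}
\end{cases}
\end{equation}
In the second case $g_\tau$ is not essential. Since $j \leq \mu(h+1)$,
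we have $(j+1)h \leq 2h^3$. Thus the claim completes the proof.

First, $N_{uy^h}(E_\tau) \subseteq V_{(j+1)h}$. To see this, consider a
generator $vy^ig$, where $v$ is a column. If $v \col g < u$, or $v \neq
1$, or $g \in G_s$, it is one of the last three terms in \eqref{shape}.
Otherwise $g$ is a seed or, by induction, lies in $V_{jh}$, and $i \leq
h$.

By Lemma~\ref{l:closed}(2), $g_\tau$ is the sum of an element of
$N_{m_\tau}(E_\tau)$ and an $R$-combination of inessential steps with
leading monomial $m_\tau$. Those preceding time $s$ already lie in
$N_{m_\tau}(E_s)$, and the others are described by (1) and by
induction. If $m_\tau \leq uy^h$, the claim follows at once.

If $m_\tau > uy^h$, we obtain $g_\tau = z + e$ with $z \in V_0$ and $e
\in N_{m_\tau}(E_\tau)$. The set $E_\tau$ is closed below $m_\tau$. It
is also closed at $m_\tau$, because the bound on its exponents gives
\[
N_{m_\tau}(E_\tau) = yN_{m_\tau/y}(E_\tau) + N_{<m_\tau}(E_\tau) \, .
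\]
Hence $e = 0$ or $e \in N_{\lm e}(E_\tau)$. If $\lm g_\tau > uy^h$, then
$\lm e = \lm g_\tau$. Otherwise $e \in N_{uy^h}(E_\tau)$. This proves
\eqref{claim}.
\end{proof}

\begin{lemma} \label{l:build}
Let $u \leq \bar m_t$ and $s = s(t,u)$. Assume that the major steps
before time $t$ have models of size $h$, as does $g_s$ if $s \geq 1$ and
$\col g_s = u$. Assume also that there are frames of size $h$ for all
settled columns at earlier times, and for all $(t,v)$ with $v < u$.
\begin{enumerate}
\item If $u = \bar m_t$ and $g_t$ is a drop, then $g_t$ has a model of
moderate size.
\item If $u = u^\circ < \bar m_t$, then $(t,u)$ has a frame of moderate
size.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g \in V_{2h^3}(t,u)$, written as in \eqref{shape}. If the seed is
$z_s$, multiply by $\varphi_s$, where $(\varphi_s,f_s)$ is the model of
$g_s$. The difference $\varphi_sz_s - f_s$ lies in $M_u^s$, and its
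coefficient of $u$ has degree at most $2h$. We may therefore replace
$\varphi_sz_s$ with $f_s$ and absorb the difference in $e_0$. Now clear
$e_0$ using the frame for $(s,u)$, and clear each $e_l$ using the frame
for $(t,u/x_l)$. We get a moderate monic $\varphi$ with
\begin{equation} \label{small}
\varphi g \equiv e_{\mathrm I} + e_{\mathrm{II}} \pmod{M^t_{<u}} \, ,
\qquad e_{\mathrm{II}} = \sum_f p_f (u/\col f) f \, .
\end{equation}
Here $e_{\mathrm I}$ is a moderate $A$-combination of the input seeds or
of $f_s$, the $f$ are frame elements with $\col f$ dividing $u^\circ$,
and the $p_f \in A$ are moderate. If $\deg u \leq nh$, then
$e_{\mathrm{II}}$ is moderate too.

For (1), take $g = g_t$. If $\deg u > nh$, then $u \neq u^\circ$ and $u$
does not occur in $e_{\mathrm I}$, so it does not occur in
$e_{\mathrm{II}}$. Thus $e_{\mathrm{II}}$ is $u/u^\circ$ times an
element of $M^t_{u^\circ}$ in which $u^\circ$ does not occur. By
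\eqref{standard}, it lies in $M^t$. In either case $\varphi g_t$ is
congruent modulo $M^t$ to a moderate polynomial. Apply
Lemma~\ref{l:divide} with $v = \col g_t$, followed by \eqref{standard}.

For (2), the ideal $\Lambda_u^t$ is generated by $\Lambda_u^s$, the
$\Lambda^t_{u/x_l}$, and the leading coefficients of the inputs and
essential steps $g \in G_t \setminus G_s$ with column $u$. For each such
$g$, the polynomial $e_{\mathrm I} + e_{\mathrm{II}}$ in \eqref{small}
is moderate, lies in $M_u^t$, and has column $u$ and leading coefficient
$\lc g$. Adjoin these polynomials to the frames for $(s,u)$ and the
$(t,u/x_l)$.
\end{proof}

%%---------------------------------------------------------------
\section{Bounds on Traces} \label{s:bounds}

Lemma~\ref{l:build} increases $h$, so we must limit the number of times
its output is reused. We first bound the torsion created by a short
drop. In the next two lemmas, $g_t$ is a short drop with a model
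$(\varphi_0,f_0)$ of size $h$, and every column settled at time $t$ has
a frame of size $h$. We fix $\mathfrak a$ of colength at most $\mu$ with
$\mathfrak ag_t \subseteq M^t$.

\begin{lemma} \label{l:torsion}
There is a moderate monic $\varphi$ that kills the torsion in the image
of $Ag_t$ in $S/(M^t + U)$, for $U = 0$ and for every $U = S_{\leq v}$.
\end{lemma}

\begin{proof}
Put $M' = M^{t^+}_{<\bar m_t}$, which contains $f_0$. By
Lemma~\ref{l:inherit}, $\mathfrak aJ_u^{t^+} \subseteq J_u^t$ for $u <
\bar m_t$, so both parts of Lemma~\ref{l:clear} apply. Let $\varphi =
\varphi_0 \prod \psi_u\psi'_u$, where the product runs over the columns
$u < \bar m_t$ of weight at most $h(h+1)^n$.

Suppose $pg_t$ is torsion modulo $M^t + U$, and put $e = pf_0$. If $e
\notin U$ and $u = \col e$, then \eqref{standard} gives $[e]_u \in
J_u^{t^+} \cap J_u^tA'$. Hence $\psi'_ue$ can be cleared at $u$. The
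result again lies in $M'$ and is torsion modulo $M^t + U$. Repeating,
we use each column at most once, and conclude that $\varphi pg_t \in M^t
+ U$.
\end{proof}

A live drop need not be major. The next lemma bounds the delay before a
major step appears.

\begin{lemma} \label{l:chain}
Suppose that $g_t$ is live and that all earlier major steps have models
of size $h$. Let $r_0 = g_t, r_1, \dotsc$ be the successive live drops,
occurring at times $t_0 < t_1 < \dotsb$. One of them is major; let
$r_k$ be the first. Then the following hold.
\begin{enumerate}
\item We have $\bar m_{t_{i+1}} = \col r_i$ for $i < k$.
\item Every torsion drop $g_\tau$ with $t < \tau < t_k$ is killed modulo
$M^\tau$ by $\mathfrak a$ and by the polynomial $\varphi$ of
Lemma~\ref{l:torsion}.
\item Call $r_i$ \emph{idle} if $i < k$, it is inessential over $A$, the
next drop is $r_{i+1}$, and $r_{i+1} \in \varepsilon r_i + M^{t_i}$ for
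a unit $\varepsilon \in R$. At most $h^{\mu(2n)^C}$ of $r_0, \dotsc,
r_k$ are not idle.
\item Each of $r_0, \dotsc, r_k$ has a model of size $h^{\mu(2n)^C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_i = \col r_i$. If $r_i$ is not major, then over $A'$ we can
cancel its leading term with an element of $M^{t_i}_{u_i}A'$. The result
is not in $M^{t_i}A'$, because $r_i$ is live. So, over $A'$, the set
$G_{t_i+1}$ is closed below $u_i$ but not at $u_i$. This persists until
the next live drop, which exists because $G_{T+1}$ is closed
everywhere. Therefore $\bar m_\tau \leq u_i$ for $t_i < \tau < t_{i+1}$
and $\bar m_{t_{i+1}} = u_i$. This proves the existence of $r_k$ and
(1).

A \emph{side drop} of $r_i$ is a drop $g_\tau$ with $t_i < \tau <
t_{i+1}$ and $\bar m_\tau = u_i$. Let $\Theta'$ be a module of the form
$\Theta_t(\mathfrak c)$ or $\Theta_{t_i}(\mathfrak c)$ that contains
$M^{t_i}$, and let $t_i < \tau \leq t_{i+1}$. If the side drops of $r_i$
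before time $\tau$ lie in $\Theta'$, then
\begin{equation} \label{side}
M^\tau_{<u_i} \subseteq \Theta' \quad \text{and} \quad M^\tau_{u_i}
\subseteq Ar_i + \Theta' \, .
\end{equation}
Indeed, $M^\tau_{u_i}$ is generated by $M^{t_i}_{u_i}$, $r_i$, and
multiples of the drops after $r_i$. Those which are not side drops lie
in an earlier $M^\sigma_{<u_i}$. So \eqref{side} follows from
Lemma~\ref{l:inherit} by induction on $\tau$.

Set $\Theta = \Theta_t(\varphi A)$. We show inductively that $M^{t_i}
\subseteq \Theta$ and $r_i \in Ar_0 + \Theta$. By \eqref{side}, each
side drop in turn lies in $pr_0 + \Theta$ for some $p \in A$. It is
torsion, so $pr_0$ is torsion modulo $M^t$, and Lemma~\ref{l:torsion}
puts the side drop in $\Theta$. Now \eqref{side} with $\tau = t_{i+1}$
completes the induction. Together with Lemma~\ref{l:inherit}, this
proves (2).

For (3), we construct a decreasing invariant. Let $Q_i = M^{t_0} +
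\dotsb + M^{t_i} \subseteq \Theta$. Induction on $i$ and
\eqref{standard} show that an element of $Q_i$ with column less than
$\bar m_{t_i}$ lies in $M^{t_i}$. Let $W_i$ be the image of $Ar_i$ in
$S/Q_i$. It is killed by $\mathfrak a \supseteq \mathfrak p^\mu$ and is
not torsion. Define
\begin{itemize}
\item $\lambda_i$ to be the length of $W_i \otimes_A A'$;
\item $\ell_{i,j}$ to be the length of the torsion submodule of
$\mathfrak p^jW_i$, for $1 \leq j \leq \mu$;
\item $\ell_{i,0}$ to be the length of the image of $Ar_i$ in $S/(Q_i +
S_{\leq v_i})$, where $v_i$ is the least column for which this image is
torsion.
\end{itemize}
The modules $W_i \otimes A'$ form a decreasing chain in $(S/M^t) \otimes
A'$. Hence $\lambda_{i+1} \leq \lambda_i \leq \mu$, and $v_{i+1} = v_i$
when $\lambda_{i+1} = \lambda_i$. Also $v_i < u_i$ for $i < k$. By
Lemma~\ref{l:torsion}, $\varphi$ kills all the modules defining the
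$\ell_{i,j}$. Since the torsion of $W_i$ embeds in $W_i/\varphi W_i$,
every $\ell_{i,j}$ is at most $\mu \deg \varphi$. We claim that
\[
\bigl( \lambda_i, \ell_{i,\mu}, \dotsc, \ell_{i,1}, \ell_{i,0} \bigr)
\]
is unchanged from $i$ to $i+1$ when $r_i$ is idle, and otherwise
decreases lexicographically. This gives (3).

Suppose first that $r_i$ has a side drop. Choose $j$ maximal such that
$\mathfrak p^j g \not\subseteq M^{t_i}$ for some side drop $g$ of $r_i$,
and take the earliest such $g$. Then $0 \leq j < \mu$. By \eqref{side},
we have $g = pr_i + w$ with $\mathfrak p^jw \subseteq M^{t_i}$. Here $w$
is a combination of elements of $M^{t_i}$ and multiples of torsion
drops, so it also lies in $\Theta$. Thus $p$ kills the nonzero module
$W_i \otimes A'$, which forces $p \in \mathfrak pA$. The image of
$\mathfrak p^jAg$ in $S/Q_i$ is therefore a nonzero torsion submodule of
$\mathfrak p^{j+1}W_i$, and it vanishes modulo $Q_{i+1}$.

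On the other hand, \eqref{side} gives $r_{i+1} \in Ar_i +
\Theta_{t_i}(\mathfrak p^{j+1}A)$. So, for $j' > j$, the module
$\mathfrak p^{j'}W_{i+1}$ lies in the image of $\mathfrak p^{j'}W_i$ in
$S/Q_{i+1}$. Since $Q_{i+1}/Q_i$ is torsion, we get $\ell_{i+1,j'} \leq
\ell_{i,j'}$ for $j' > j$, with strict inequality for $j' = j+1$.

Suppose next that $r_i$ has no side drop. Then the steps strictly
between $t_i$ and $t_{i+1}$ have column $u_i$, $Q_{i+1} = Q_i$, and
$r_{i+1} \in pr_i + M^{t_i}$ for some $p \in A$. Hence $W_{i+1}
\subseteq W_i$. If $r_i$ is essential over $A$, it is not congruent
modulo $Q_i$ to a polynomial of smaller column. So either $\lambda_i$ or
$\ell_{i,0}$ decreases. If $r_i$ is inessential over $A$, then the
coefficients of $u_i$ in $r_i$ and in the intervening steps lie in
$J^{t_i}_{u_i}$. These steps are therefore inessential over $R$.
Lemma~\ref{l:closed}(2), with $E = G_{t_i}$, shows successively that
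they and $r_{i+1}$ lie in $Rr_i + M^{t_i}$. Thus we may take $p \in R$.
If $p$ is a unit, then $r_i$ is idle, and otherwise $\lambda_i$
decreases. The claim follows.

For (4), Lemma~\ref{l:column}(3) gives $r_{i+1} \in pr_i + \Theta$ with
$\deg p \leq 2h^3$, and $p$ can be taken constant when $r_i$ is idle. By
(3), $r_i \in P_ir_0 + \Theta$ with $\deg P_i \leq h^{\mu(2n)^C}$. Then
$\varphi\varphi_0r_i - \varphi P_if_0 \in M^t$. Apply
Lemma~\ref{l:divide} to $\varphi P_if_0$ with $v = u_i$.
\end{proof}

We can now pass from the trace over $A'$ to the trace over $A$.

\begin{proposition} \label{p:key}
There are an absolute constant $c$ and an integer $\mu'$ with $D \leq
\mu' \leq \exp_c(D)$ such that the following hold.
\begin{enumerate}
\item The exponent of $y$ in the leading monomial of an essential step
is at most $\mu'$.
\item There is a $\mu'$-bounded trace over $A$ whose essential steps are
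exactly the $g_t$ that are essential over $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $h = D$ and scan the times in order. An \emph{update}
replaces $h$ with $h^{\mu(2n)^C}$. We maintain frames of size $h$ for
all settled columns, and models of size $h$ for all live drops scanned
so far. Some drops will be declared \emph{covered}.

At time $t$, first treat the settled columns $u = u^\circ$ in increasing
order. Let $s = s(t,u)$. If $s \geq 1$ and $\Lambda_u^t = \Lambda_u^s$,
keep the old frame. Otherwise apply Lemma~\ref{l:build}(2) and update.
Its hypothesis on $g_s$ holds. Indeed, if $\col g_s = u$, then the steps
from $s$ to $t-1$ descend from $g_s$. Were $g_s$ torsion,
Lemmas~\ref{l:inherit} and \ref{l:monic} would give $\Lambda_u^t =
\Lambda_u^s$.

Next, if $g_t$ is a drop that is not yet covered, give it a model of
moderate size using Lemma~\ref{l:build}(1). There are three cases.
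\begin{enumerate}
\item[(a)] If $g_t$ is not short, update and keep this model.
\item[(b)] If $g_t$ is short and torsion, cover all drops descending
from it, and do not update. By Lemmas~\ref{l:torsion} and
\ref{l:inherit}, each of them is killed, modulo its $M^\tau$, by
$\mathfrak a$ and a moderate monic polynomial.
\item[(c)] If $g_t$ is short and live, apply Lemma~\ref{l:chain}. Cover
all drops from $r_0$ to $r_k$, update, and keep the models of the $r_i$.
\end{enumerate}
To justify the use of Lemma~\ref{l:build}(1), let $s = s(t,\bar m_t)$ and
suppose $\col g_s = \bar m_t$. Then $g_t$ descends from $g_s$. A drop
descending from a covered torsion drop is covered. This is clear in
case (b). In case (c), it holds because the live drop $r_k$ does not
descend from a torsion drop. Hence $g_s$ is live or fell under (a), and
its model was kept.

By (B2), frames cause at most $\mu(D+1)^{n-1}$ updates. By (B3), case
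(a) causes at most $\mu$. Each occurrence of (c) uses a new major step,
so there are at most $\mu(D+1)^{n-1}$ of them by Lemma~\ref{l:generic}.
Since $n \leq \mu \leq D$, the final value $H$ of $h$ is bounded by a
tower of absolute height in $D$. Lemma~\ref{l:column}(2) proves (1) for
any $\mu' \geq H$.

Over $A$, delete the steps that are not drops, which are void. Also
delete each maximal string $r_i, \dotsc, r_{j-1}$ of idle drops, and give
$r_j$ the level $\bar m_{t_i}$. Since $r_j$ is a unit multiple of each
deleted drop modulo $M^{t_i}$, the modules $M_u$ after $r_j$ are
unchanged. We obtain a trace over $A$ with the same essential steps.

For settled $u$, part (1) and (B2) show that the increasing ideals
$J_u^t$ take at most $\mu(H+1)$ values and have at most $\mu(H+1)$
generators. A covered torsion drop generates a module of length at most
$\mu H^{(2n)^C}$. The remaining steps come from (a) or are nonidle $r_i$,
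and there are at most $H$ of these for each update. This proves (2).
\end{proof}

\begin{theorem} \label{t:traces}
Consider a $\mu$-bounded trace in $n$ variables over a noetherian local
domain, where $\mu \geq \max\{n,2\}$. Every exponent in the leading
monomial of an essential step is at most $B_n(\mu) =
\exp_{c(2^n-1)}(\mu)$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n = 0$ being vacuous. Delete the void
steps. By Lemma~\ref{l:generic} and induction over each $A'_{\mathfrak
q}$, we may take $D = B_{n-1}(\mu)$. Let $\mu'$ be given by
Proposition~\ref{p:key}. Induction over each $A_{\mathfrak q}$ shows that
$D' = B_{n-1}(\mu')$ bounds the exponents in the column of every step
that is essential over $A$. We have $\mu' \leq D' \leq B_n(\mu)$.

Let $g_t$ be essential over $R$, with $\lm g_t = uy^b$. Then $b \leq
\mu'$. If $g_t$ is essential over $A$, we are done. Otherwise $[g_t]_u
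\in J_u^t = J_v^t$, where $v = \gcd(u, (x_1 \dotsb x_{n-1})^{D'})$. If $v
\neq u$, then $v$ is settled at time $t$, and \eqref{standard} gives $\lc
g_t \in L_{vy^b}(G_t)$. This contradicts essentiality, so $u = v$.
\end{proof}

\begin{theorem} \label{t:main}
There is an absolute constant $C_0$ with the following property. Run
Algorithm~\ref{a:buchberger} on $q$ polynomials of degree at most $d$ in
$n$ variables over any field, and set $B = \exp_{C_02^n}(d+n)$. Then at
most $B$ polynomials are added, every intermediate polynomial has degree
at most $B$, and at most $q^2B$ field operations are used.
\end{theorem}

\begin{proof}
The added polynomials have distinct leading monomials. By
Lemma~\ref{l:run} and Theorem~\ref{t:traces}, there are at most $T =
(B_n(\mu)+1)^n$ of them, where $\mu = \max\{d,n,2\}$.

Suppose the current basis has degree at most $\delta$, and give $x_l$
the weight $(\delta+1)^{n-l}$. Each leading monomial has maximal weight
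in its polynomial, so reduction does not increase weight. Every
polynomial met in Step~2 therefore has degree at most $2(\delta+1)^n$.
Iterating this estimate $T+1$ times bounds all degrees by a number
$\Delta$ that is a tower of absolute height in $T+d+n$.

A reduction step removes a monomial and changes only smaller ones.
Hence no support is repeated, and each pair needs at most
$2^{(\Delta+1)^n}$ reduction steps. Each uses $O((\Delta+1)^n)$ field
operations, and there are at most $(q+T)^2$ pairs.
\end{proof}

%%---------------------------------------------------------------
\section{Other Selection Strategies} \label{s:other}

We finish by showing that Theorem~\ref{t:main} fails when pairs may be
selected freely. The worst case of Buchberger's algorithm is the subject
of the thesis \cite{Zom}, which, as we recall, obtains runs of Ackermann
type from unrestricted choices. We claim no novelty for the following
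example.

\begin{example} \label{e:ackermann}
Let $\Ack(0,N) = N+1$, and let $\Ack(i,N)$ be the result of applying
$\Ack(i-1,\cdot)$ to $1$ a total of $N+1$ times. On the variables $z,
c_0, \dotsc, c_k, b_1, \dotsc, b_k$, consider the rules
\[
c_0 \to z, \qquad c_i \to b_ic_{i-1}, \qquad b_iz \to b_ic_{i-1},
\qquad b_i \to z \qquad (1 \leq i \leq k).
\]
For each rule $l \to r$, introduce a new variable $t$, larger than those
above, and take $tl - r$ as an input. The last input is $w_0 = c_kz$.
This gives $3k+2$ polynomials of degree at most three in $5k+3$
variables.

Define $w_{j+1}$ from $w_j$ as follows. If $b_i$ divides $w_j$, apply the
third rule when possible and the fourth otherwise. If no $b_i$ divides
$w_j$, apply the rule for the $c_i$ of least index dividing $w_j$.
Induction on $i$ shows that $wc_iz^N$ leads to $wz^{\Ack(i,N)}$ for every
monomial $w$ in $c_i, \dotsc, c_k$. So the sequence ends at
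$z^{\Ack(k,1)}$.

No $w_j$ divides a later term. Within a string of consecutive terms
containing $b_i$, the exponent of $z$ decreases. For any other two terms,
the exponent vector of $(c_k,b_k, \dotsc, c_1,b_1,c_0)$ is
lexicographically smaller in the later one. The S-polynomial of $w_j$ and
the binomial for its rule is $\pm w_{j+1}$, which is therefore
irreducible. Selecting these pairs adds at least $\Ack(k,1)-2$
polynomials, and this number has no primitive recursive bound in $k$.
\end{example}

Our argument uses both the lexicographic order and the fact that nothing
is done at a level until all lower levels are closed. It does not cover
other elimination orders, the sugar strategy, or variants that reduce the
leading terms of old basis elements out of turn. We also make no claim
that the height $C_02^n$ is optimal. It would be interesting to know
whether the sugar strategy admits a primitive recursive bound.

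\begin{thebibliography}{GMNRT}

\bibitem[AP]{AP}
Matthias Aschenbrenner and Wai~Yan Pong, \emph{Orderings of monomial
ideals}, Fundamenta Mathematicae \textbf{181} (2004), 27--74.

\bibitem[Bu1]{Bu1}
Bruno Buchberger, \emph{Ein algorithmisches Kriterium f\"ur die
L\"osbarkeit eines algebraischen Gleichungssystems}, Aequationes
Mathematicae \textbf{4} (1970), 374--383.

\bibitem[Bu2]{Bu2}
\bysame, \emph{A criterion for detecting unnecessary reductions in the
construction of Gr\"obner-bases}, EUROSAM '79, Lecture Notes in Computer
Science, vol.~72, Springer, 1979, pp.~3--21.

\bibitem[Bu3]{Bu3}
\bysame, \emph{A note on the complexity of constructing
Gr\"obner-bases}, EUROCAL '83, Lecture Notes in Computer Science,
vol.~162, Springer, 1983, pp.~137--145.

\bibitem[Dub]{Dube}
Thomas~W. Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner
bases}, SIAM Journal on Computing \textbf{19} (1990), no.~4, 750--773.

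\bibitem[DMY]{DMY}
Thomas Dub\'e, Bud Mishra, and Chee-Keng Yap, \emph{Admissible orderings
and bounds for Gr\"obner bases normal form algorithm}, technical report,
Courant Institute, New York University, 1986.

\bibitem[FFSS]{FFSS}
Diego Figueira, Santiago Figueira, Sylvain Schmitz, and Philippe
Schnoebelen, \emph{Ackermannian and primitive-recursive bounds with
Dickson's Lemma}, LICS 2011, \texttt{arXiv:1007.2989}.

\bibitem[GTZ]{GTZ}
Patrizia Gianni, Barry Trager, and Gail Zacharias, \emph{Gr\"obner bases
and primary decomposition of polynomial ideals}, Journal of Symbolic
Computation \textbf{6} (1988), 149--167.

\bibitem[GMNRT]{GMNRT}
Alessandro Giovini, Teo Mora, Gianfranco Niesi, Lorenzo Robbiano, and
Carlo Traverso, \emph{``One sugar cube, please'' or selection strategies
in the Buchberger algorithm}, ISSAC 1991, pp.~49--54.

\bibitem[KM]{KM}
Klaus K\"uhnle and Ernst~W. Mayr, \emph{Exponential space computation of
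Gr\"obner bases}, ISSAC 1996, pp.~63--71.

\bibitem[Lam]{Lam}
T.~Y. Lam, \emph{Serre's problem on projective modules}, Springer
Monographs in Mathematics, Springer, Berlin, 2006.

\bibitem[MM]{MM}
Ernst~W. Mayr and Albert~R. Meyer, \emph{The complexity of the word
problems for commutative semigroups and polynomial ideals}, Advances in
Mathematics \textbf{46} (1982), 305--329.

\bibitem[Mor]{Mor}
Guillermo Moreno~Soc\'{\i}as, \emph{Length of polynomial ascending chains
and primitive recursiveness}, Mathematica Scandinavica \textbf{71}
(1992), 181--205.

\bibitem[Pas]{Pas}
Grzegorz Pastuszak, \emph{On ascending chains of ideals in the
polynomial ring}, \texttt{arXiv:1605.06263}.

\bibitem[Zom]{Zom}
Wouter Zomervrucht, \emph{De complexiteit van Buchbergers algoritme},
Bachelor's thesis, Universiteit Leiden, 2010.

\end{thebibliography}

\end{document}
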